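# Occupation of the excited states of a dilute spherical Bose condensate in a trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Bogoliubov equations for a repulsive condensate in an isotropic harmonic trap are used to determine the zero-temperature occupation number $N'_{nl}$ of every excited state with angular momentum $l\ge1$. For low-lying modes of a large condensate, hydrodynamics predicts $N'_{nl}\approx S_{nl}-\frac12$, with an explicit $S_{nl}$ proportional to the chemical potential. The error of this formula is proved to be at most $C(1+S_{nl})^{-\gamma}$ for any $\gamma<\frac13$, with $C$ independent of both quantum numbers and of the interaction strength. The error is thus bounded for all these modes and tends to zero whenever the occupation becomes large. This establishes, for $l\ge1$, the range of validity conjectured by Fetter and Rokhsar.

## I. INTRODUCTION

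Trapped alkali gases [1] form dilute condensates whose small oscillations obey the Bogoliubov equations. Repulsion removes atoms from the condensate even at zero temperature, and a mode with amplitudes $u$ and $v$ holds $N'=\int|v|^2d^3r$ of them. For an isotropic harmonic trap, Fetter [2] estimated $N'$ variationally for the lowest mode of each $l\ge1$. Fetter and Rokhsar [3] then used Stringari's hydrodynamic modes [4] to find $N'_{nl}\approx S_{nl}-\frac12$ (see also [5]). In oscillator units,

$$S_{nl}=\frac{\mu\,(2E_{nl}^2+1)}{E_{nl}(4n+2l+1)(4n+2l+5)},\qquad E_{nl}^2=2n^2+2nl+3n+l, \tag{1}$$

where $n$ is the radial quantum number and $\mu\equiv R^2/2$ is the chemical potential.

Their derivation omits the surface layer and applies to low-lying modes. They conjectured that its range of validity is $N'_{nl}\gtrsim1$ and left the verification open. Other work treats the surface layer [6,7], sums the occupations numerically [8], and derives the Bogoliubov spectrum from the many-body problem [9]. To my knowledge, none bounds the error of this formula.

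The present work proves that for each $0\le\gamma<\frac13$ there is a constant $C$ such that

$$\boxed{\ \left|N'_{nl}-S_{nl}+\tfrac12\right|\le C\,(1+S_{nl})^{-\gamma}\ } \tag{2}$$

for **all** $n\ge0$, $l\ge1$, and $\mu>\frac32$, that is, at every repulsive coupling. A virial identity first relates $N'$ to the exact frequency. A second identity controls how that frequency varies with $\mu$.

## II. BASIC FORMALISM

Let $s=r^2/2$ and $t=\mu-s$, and scale the condensate wave function so that $V=\Psi^2$ is the interaction energy. The Gross-Pitaevskii equation is $\frac12\nabla^2\Psi=W\Psi$, with $W=V-t$. Its positive solution is unique, radial, decreasing, and rapidly decaying [10], and the maximum principle gives $V\le\mu$.

Primes on functions denote $d/dr$, dots denote $d/ds$, and $\int$ means $\int_0^\infty dr$. Define

$$w=-\dot\Psi/\Psi>0,\quad \beta=w^2-\dot w,\quad \varphi=r\Psi,\quad b=-\varphi'/\varphi=rw-1/r,\quad A=-\tfrac12\partial_r^2+b\,\partial_r .$$

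The Gross-Pitaevskii equation and its derivative give

$$W=s\beta-\tfrac32w,\qquad \dot W=1-2wV,\qquad (A+2V)w=1-\beta. \tag{3}$$

Let $\Lambda=l(l+1)$ and $c=\Lambda/2r^2$. With real radial amplitudes $p=r(u+v)$ and $q=r(u-v)$, the Bogoliubov equations are [3]

$$L_-p=\omega q,\qquad L_+q=\omega p,\qquad \int pq=1, \tag{4}$$

where $L_-=-\frac12\partial_r^2+c+W=\frac12(-\partial_r+b)(\partial_r+b)+c$ and $L_+=L_-+2V$. The number $\omega_{nl}^2$ is the $(n+1)$th min-max value of $\langle q,L_+q\rangle/\langle q,L_-^{-1}q\rangle$, and

$$4N'+2=P+Q,\qquad P=\int p^2,\quad Q=\int q^2. \tag{5}$$

The amplitudes are $O(r^{l+1})$ at the origin and decay faster than any power, so no boundary terms arise below.

Put $\eta=p'+bp$, $\zeta=q'+bq$, $G=\eta^2+2cp^2$, and $H=\zeta^2+2cq^2+4Vq^2$. For a weight $\phi$, integration by parts gives

$$2\omega\int\phi pq=\int(\phi G+\phi'p\eta)=\int(\phi H+\phi'q\zeta), \tag{6}$$

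$$2\omega\int\phi q^2=\int[\phi(\eta\zeta+2cpq)+\phi'q\eta], \tag{7}$$

$$\omega\int\phi(p^2-q^2)=\int[2\phi Vpq+\tfrac12\phi'(p\zeta-q\eta)], \tag{8}$$

$$\langle\phi g,L_\pm\phi g\rangle=\int(\phi^2gL_\pm g+\tfrac12\phi'^2g^2), \tag{9}$$

$$\int(A\phi)p^2=\int\phi'p\eta,\qquad 2\int(A\phi)pq=\int\phi'(p\zeta+q\eta). \tag{10}$$

The positive function $r^l\varphi$ satisfies $L_-(r^l\varphi)=lw\,r^l\varphi$, so $L_-\ge lw$. Likewise, the dipole solution $L_+(rw\varphi)=r\varphi$ for $l=1$ shows that $L_+\ge1/w$ for all $l\ge1$. Hence $\omega^2\ge l\int wp^2\int q^2/w\ge l\ge1$.

Also, $Q^2\le\langle q,L_-q\rangle\langle q,L_-^{-1}q\rangle\le1$. Equation (8) with $\phi=1$ then gives $\sqrt P\le1+2\mu/\omega$, so $N'$ is bounded when $\mu/\omega$ is bounded. Sections III–VI therefore assume $1\le\omega\le\mu$ and $\mu\ge\mu_0$, with $\mu_0$ a large constant. The symbols $\lesssim$, $\asymp$, and $O$ involve constants depending only on $\gamma$.

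## III. SURFACE OF THE CONDENSATE

The surface layer has width $\delta=\mu^{1/3}$ in the variable $t$. Call $t\ge0$ "inside" and $t\le0$ "outside." Set $D=\delta+|t|$, and let $\rho=\mu/D^2$ inside and $\rho=D$ outside. Note that $\rho\le D$ and $s\le\delta^2D$. This section proves

$$|V-t_+|\le8\delta;\qquad V\asymp D\ \text{inside};\qquad W\asymp D,\ \ b\gtrsim\sqrt D\ \text{outside}; \tag{11}$$

$$|W|+(\mu+s)(w^2+|\dot w|)\lesssim\rho,\qquad |\dot W|\lesssim\rho/D. \tag{12}$$

**Size of $V$.** Take a ball of radius $a=\delta^{-1/2}$ centered at an inside point with $t=t_0$. On it, $|t-t_0|\le2\delta$. Where $U=V-t_0-2\delta$ is positive, $\nabla^2U\ge4U^2$. Comparison with $6a^2/(a^2-\xi^2)^2$, where $\xi$ is the distance from the center, gives $V\le t_0+8\delta$ there. The first Dirichlet eigenfunction of the ball, with any height up to $(t_0-7\delta)_+^{1/2}$, is a subsolution, so $V\ge t_0-7\delta$. Monotonicity supplies the bound outside.

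**The region $t\le B\delta$, for fixed $B$.** Here $|W|\lesssim D$ on balls of radius $D^{-1/2}$. The Harnack inequality and the interior gradient estimate [11] give $rw\lesssim\sqrt D$. Since $V\ge\delta$ at $t=8\delta$, it follows that $V\asymp\delta$ for $|t|\le8\delta$. This gives the statements about $V$ and $W$ in (11). Comparing $\varphi''=2W\varphi$ with a decaying exponential gives the statement about $b$. Equation (3) then yields (12) in this region, because $wV=\Psi|\Psi'|/r$ decreases outside.

**The region $t\ge B\delta$.** Let $\mathsf P_k=s\partial_s^2+k\partial_s$, which is half the radial Laplacian in $2k$ dimensions. The difference $h=\Psi-\sqrt t$ satisfies

$$[-\mathsf P_{3/2}+\Psi(\Psi+\sqrt t)]h=O(\mu t^{-3/2}),\qquad [-\mathsf P_{5/2}+3V-t]\dot h=-h+\frac{3W}{2\sqrt t}+O(\mu t^{-5/2}).$$

For large $B$, both potentials exceed $t/2$, while $|\mathsf P_kt^{-j}|\lesssim B^{-3}t^{1-j}$. Multiples of $\mu t^{-5/2}$ and $\mu t^{-7/2}$ are therefore successive barriers for $|h|$ and $|\dot h|$, with boundary values supplied by the preceding region. This proves the bounds on $W$, $w$, and $\dot W=1+2\Psi\dot\Psi$. The bound on $\dot w$ follows from (3) for $s\ge\mu/2$, and from $s^{5/2}\ddot\Psi=\int_0^ss^{3/2}\partial_s(W\Psi)\,ds$ for $s\le\mu/2$.

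Two consequences will be needed. Since $L_-\ge0$, one has $L_+\ge\epsilon(-\frac12\partial_r^2+W)+2V$ for $0<\epsilon<1$. A small $\epsilon$ gives

$$L_+\gtrsim-\partial_r^2+D\qquad(l\ge0). \tag{13}$$

Also $D(r+d)\lesssim D(1+d\sqrt D)^2$ outside, so the bound on $b$ gives, for each fixed $j\ge0$,

$$\int_r^\infty D^j\varphi^2\,dr\lesssim D^{j-1/2}\varphi^2\qquad(r\ge R). \tag{14}$$

## IV. AMPLITUDES NEAR THE SURFACE

For a large constant $K$, define

$$x=\min(1,\omega/\delta),\quad \tau=K\omega/x^3,\quad z=\tau+t_+,\quad m=(\tau/z)^\gamma,\quad M=\int m\,pq .$$

Then $K\max(\omega,\delta,\mu/\omega^2)\le\tau\le K\mu$, and $V\le z$. The quantity $M$ measures the weight of the mode near the surface. It equals $1$ for $\gamma=0$.

### A. Weighted energies

Let $I$ be the sum of

$$I_1=\int mG,\qquad I_2=\int mH,\qquad I_3=\omega^2\int\frac mz\,p^2,\qquad I_4=\omega\int mq^2 .$$

Apply (6) and (7) with $\phi=m$, and apply $\omega$ times (8) with $\phi=m/z$. In each case $|\phi'|\le2R\phi/z$. By the Schwarz inequality, every term containing $\phi'$ is at most $\epsilon I$, where $\epsilon=O(K^{-1/2})$. The same is true of $\omega^2\int mq^2/z$. Thus

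$$I_1,I_2\le2\omega M+\epsilon I,\qquad I_4\le\tfrac14(I_1+I_2)+\epsilon I,\qquad I_3\le\sqrt{I_2I_3}+3\epsilon I .$$

For large $K$, it follows that $M>0$ and

$$I_j\le3\omega M\qquad(j=1,\dots,4). \tag{15}$$

### B. Surface integrals

Put $X=(1+\ln^2x)(M+\tau/\mu)$. With constants that may now depend on $K$,

$$\int\rho p^2\lesssim\omega X,\qquad \int\frac\rho Dp^2\lesssim xX,\qquad \int\rho^2p^2\lesssim\frac{\omega^2X}x, \tag{16}$$

$$Q\lesssim x^3X,\qquad \int\rho q^2\lesssim\omega x^2X,\qquad \int\rho^2q^2\lesssim\omega^2xX, \tag{17}$$

$$\int\rho\eta^2\lesssim(\omega^2+\Lambda)x^3X. \tag{18}$$

**The first two bounds in (16).** Suppose $\omega\ge\delta$. Then $\rho/D\le m\tau/z$ everywhere and $\rho\le\delta m\tau/z$ inside. The bound on $I_3$ gives the second estimate and the inside part of the first.

Suppose $\omega\le\delta$, and set $t_1=\mu/4\omega^2\asymp\tau$. For $t\ge t_1$ one has $\rho\lesssim\omega^2m/z$, so this region contributes $O(I_3)$ to $\int\rho p^2$. On $0\le t\le2t_1$, put $Y=\mu^{3/4}p/\varphi$. Then

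$$\int\rho p^2dr\asymp\int Y^2\,\frac{dt}D,\qquad \int D\,(\partial_tY)^2dt\lesssim I_1 .$$

Hence $Y^2\lesssim\omega M$ at some point of $[t_1,2t_1]$, and the Schwarz inequality gives

$$Y^2\lesssim\omega M\ln(2+t_1/D)\qquad(0\le t\le t_1). \tag{19}$$

Integration bounds the inside part of $\int\rho p^2$ by $O(\omega X)$.

In both cases, (9) with $\phi=\sqrt m$ bounds the outside part of $\int\rho p^2$ by a constant times $\omega M$ plus the inside part. For $\omega\le\delta$, the second estimate now follows from $D\ge\delta$.

**The bounds (17).** Let $\phi^2$ be $\rho^2/D$ or $1/D$, with $t$ replaced by $\epsilon t$ for a small constant $\epsilon$. Then $\phi'^2=O(\epsilon^2)D\phi^2$, and (9) and (13) give

$$\int D\phi^2q^2\lesssim\omega^2\int\phi^2p^2/D .$$

The first choice proves the last bound in (17). The second gives $Q\lesssim(\omega^2/\mu)\int\rho p^2$, which proves the first bound for $\omega\le\delta$. For $\omega\ge\delta$, use $1\lesssim m(1+V/\omega)$ and (15) instead. The middle bound follows by the Schwarz inequality.

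**The last bound in (16).** Use (9) with $\phi=\sqrt D-\sqrt\delta$ outside and $\phi=0$ inside. This gives $\int\rho^2p^2\lesssim\omega\int\rho|pq|+\delta\int\rho p^2$, which suffices.

**The bound (18).** Equation (4) implies $\eta'-b\eta=2cp-2\omega q$. For a weight $h$, therefore,

$$\int k\eta^2=2\int h\eta(\omega q-cp),\qquad k=\tfrac12h'+hb .$$

Choose $h=r^3/(R^2D)$ inside and $h=\sqrt{2D}$ outside. This weight is continuous, with $k>0$, $k\gtrsim\rho$ for $r\ge R/2$, and $h^2/k\lesssim\min(1,r^2/R^2)$. Since $\int G=2\omega$, the Schwarz inequality gives $\int k\eta^2\lesssim\omega^2Q+\Lambda\omega/\mu$. The region $r\le R/2$ contributes $O(\omega/\mu)$ to $\int\rho\eta^2$. Finally, $\omega/\mu\le x^3\tau/\mu$.

### C. Small terms

Define $\Theta=(\omega^2+\Lambda)xX$. Equations (12) and (16)–(18), together with $1\lesssim Rx^{3/2}\lesssim\omega^{3/2}$ and the Schwarz inequality, show that each of the following is $O(\Theta)$:

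$$\begin{gathered}(\omega^2+\Lambda+\delta^2)Q,\quad \omega\int\rho|pq|,\quad \Lambda\int|\dot W|p^2,\quad \int\rho^{3/2}|p\eta|,\\ \int w\rho p^2,\quad \int\rho^2q^2,\quad R\int\sqrt\rho\,q^2,\quad \frac R\omega\int\rho|q\eta| .\end{gathered} \tag{20}$$

Equations (3), (8), and (10) give

$$\omega\int wp^2=1+\omega\int wq^2-\int(\beta p+w'\eta)q .$$

Hence $\mu\int wp^2=\mu/\omega+O(\Theta)$. Since $As=2sw-\frac32=2\mu w-\frac52+2wW+\dot W$, it follows that

$$\int(As)p^2=\frac{2\mu}\omega-\frac52P+O(\Theta),\qquad \int(As)q^2=O(\Theta). \tag{21}$$

## V. VIRIAL IDENTITY

Introduce

$$J=J_0+\frac\omega2p^2+\frac V{2\omega}(\eta^2-2cp^2),\qquad J_0=\tfrac12p'q'-(W+c)pq+\frac\omega2q^2 .$$

Direct differentiation with (4), $V'=-2rwV$, and $W'=r+V'$ gives the exact relation

$$rJ'=-2(s-c-V)pq-\frac V\omega\eta^2+\frac{2\Lambda}\omega wVp^2 . \tag{22}$$

### A. Occupation in terms of frequency

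Integrate $(rJ)'$ over all $r$, and use

$$\tfrac12\int p'q'=\omega Q-\int(W+c)pq,\qquad \int VG=2\omega\int Vpq-\int(AV)p^2,\qquad 2\int Vpq=\omega(P-Q).$$

The result is

$$2\omega^2P+\tfrac12\int(AV)p^2+\Lambda\int(1-\dot W)p^2=2\mu\omega+4\omega\int Wpq . \tag{23}$$

Here $AV=AW-As$. The term $\int(AW)p^2=\int W'p\eta$ is $O(\Theta)$, because $|W'|\lesssim\rho^{3/2}$. Equations (20) and (21) reduce (23) to

$$(2\omega^2+\Lambda+\tfrac54)P=\mu(2\omega+1/\omega)+O(\Theta). \tag{24}$$

By (5), therefore,

$$N'+\tfrac12=\sigma+O(xX),\qquad \sigma=\mu f(\omega),\qquad f(\omega)=\frac{2\omega^2+1}{\omega(8\omega^2+4\Lambda+5)}. \tag{25}$$

Note that $f\asymp\omega/(\omega^2+\Lambda)$, $f\le1/4\omega$, and $\mu f(E_{nl})=S_{nl}$. The choice $\gamma=0$ gives $xX\lesssim1$. In particular, $P\lesssim1+\sigma$.

### B. Highly occupied modes have little weight at the surface

Suppose $\sigma\ge1$. In the manner of Morawetz's multiplier method [12], multiply (22) by $m$ and integrate. Discarding negative terms gives

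$$2\mu M\le\int2s\dot m\,J+\mathcal B, \tag{26}$$

$$\mathcal B=2\int m(|t|+c+V)|pq|+\int|J_0|+O(\omega+\Lambda/\omega)\int mp^2 .$$

Here $\dot m=\gamma m/z$ inside and $\dot m=0$ outside.

Inside, $b^2+|W|\lesssim\delta+c$ and $V\gtrsim\delta$, so $|J_0|\lesssim(G+\delta p^2)^{1/2}H^{1/2}+\omega q^2$. By (15), the inside integral of $m|J_0|/z$ is $O(K^{-1/2})M$, with a constant independent of $K$. Thus

$$\int2s\dot m\,J\le2\mu\gamma\left[\frac{I_1+I_3}{2\omega}+O(K^{-1/2})M\right]\le2\mu\,[3\gamma+O(K^{-1/2})]\,M .$$

Since $3\gamma<1$, a fixed large $K$ gives $\mu M\lesssim\mathcal B$.

Now estimate $\mathcal B$ with the $\gamma=0$ bounds of Sec. IV.

* The inside integral of $m(t+V)|pq|$ is at most a constant times $\sup(mz)\,(\int p^2/z)^{1/2}(\int Vq^2)^{1/2}\lesssim\tau^\gamma\mu^{1-\gamma}$.
* The rest of the first term, and $\int|J_0|$, are bounded by a constant times $\int[G+H+\rho(p^2+q^2)+\omega q^2]\lesssim\omega(1+\ln^2x)\lesssim\tau$.
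* Hölder's inequality gives $\int mp^2\le\tau^\gamma(\int p^2/z)^\gamma P^{1-\gamma}\lesssim(\tau/\omega)^\gamma\sigma^{1-\gamma}$. Its prefactor is $O(\mu/\sigma)$.

Because $\omega\sigma\le\mu$, these estimates give $M+\tau/\mu\lesssim(x^3\sigma)^{-\gamma}$. The factor $x^{1-3\gamma}(1+\ln^2x)$ is bounded, so for every $\sigma$,

$$xX\lesssim(1+\sigma)^{-\gamma},\qquad \left|N'+\tfrac12-\sigma\right|\lesssim(1+\sigma)^{-\gamma}. \tag{27}$$

In the first inequality, $X$ is evaluated with $\gamma=0$ when $\sigma<1$. The second also holds for $\omega>\mu$ or $\mu<\mu_0$, where $N'$ and $\sigma$ are bounded. It is Eq. (2) with the exact frequency in place of $E_{nl}$.

## VI. DEPENDENCE ON THE CHEMICAL POTENTIAL

Since $L_+$ is invertible, $\Psi$ depends smoothly on $\mu$. The function $y=\partial_\mu\ln\Psi$ obeys $(A+2V)y=1$, and $\partial_\mu W=-Ay$. Each $\omega_{nl}$ is locally Lipschitz in $\mu$. First-order perturbation theory gives, almost everywhere and for a suitable mode of that level,

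$$\partial_\mu\omega=\mathcal F[y],\qquad \mathcal F[\phi]=\int\left[2V\phi q^2-\tfrac12(A\phi)(p^2+q^2)\right].$$

Let $\chi=r(s-\frac52\mu)$, and write

$$3\mu^2y=\phi_*+4t+Z,\qquad \phi_*=\chi'-r\chi w .$$

Equation (3) implies $(A+2V)(sw)=s+W$ and $(A+2V)(s^2w)=s^2+3sW-\frac12sw$. Hence

$$(A+2V)\phi_*=3\mu^2-8t^2+\tfrac34+\tfrac72As,\qquad (A+2V)Z=g\equiv-8tW+sw-\tfrac32 . \tag{28}$$

### A. The remainder $Z$

By (12), $|g|\lesssim D\rho$ everywhere and $|\dot g|\lesssim\rho$ inside. Apply (13) for $l=0$ to $L_+(\varphi Z)=\varphi g$, and use (14):

$$\int[(\varphi Z)'^2+D(\varphi Z)^2]\lesssim\int\varphi^2g^2/D\lesssim\delta^{13/2}.$$

Thus $(\varphi Z)^2\le2\|\varphi Z\|\,\|(\varphi Z)'\|\lesssim\mu^2$. For $t\le B\delta$, this gives $|VZ|\lesssim\delta^2$ and $|AZ|\lesssim D^2$. The formula $\varphi^2Z'=2\int_r^\infty\varphi^2AZ\,dr$ and (14) then give $|Z'|\lesssim D^{3/2}$ there.

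For $t\ge B\delta$, with $B$ large, $Z$ and $\dot Z$ satisfy (28) and

$$[-\mathsf P_{5/2}+2sw\,\partial_s+2V+2w+2s\dot w]\dot Z=\dot g-2\dot VZ .$$

As in Sec. III, multiples of $\mu/t^2$ and $\mu/t^3$ are successive barriers. Altogether,

$$|VZ|\lesssim\delta^2,\qquad |AZ|\lesssim\delta^2+\rho^2,\qquad |Z'|\lesssim\rho^{3/2}.$$

Equations (10) and (20) now give $\mathcal F[Z]=O(\Theta)$.

### B. The explicit terms

The quantity $\frac12(p'^2+q'^2)-(W+c)(p^2+q^2)-2Vq^2+2\omega pq$ has derivative $-(W+c)'(p^2+q^2)-2V'q^2$. Integrate this relation against $\chi$, and eliminate $p'^2+q'^2$ with (4). The result is

$$4\omega\int\chi'pq=\int\left[\chi(W+c)'+2\chi'(W+c)-\tfrac14\chi'''\right](p^2+q^2)+4\int V\phi_*q^2 .$$

By (28), the square bracket equals $-A\phi_*+\frac72As+\Lambda$. This determines $\mathcal F[\phi_*]$. Adding $\mathcal F[4t]$ gives

$$3\mu^2\partial_\mu\omega=\mu\omega-6\omega\int tpq+\int\left(\tfrac14As-\tfrac12\Lambda\right)(p^2+q^2)+8\int Vtq^2+O(\Theta). \tag{29}$$

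Here $2\omega\int tpq=\omega^2P+O(\Theta)$, by (8) and (20). For the last integral, $L_-q=\omega p-2Vq$ implies

$$\omega^2P-4\int V^2q^2=2\omega^2Q-\|L_-q\|^2=\omega^2Q+2\int VqL_-q .$$

The middle expression is at most $2\omega^2Q$. By (9) with $\phi=\Psi$, the last is at least $-2\int sw^2Vq^2$. Since $V\rho\lesssim\delta^2+\rho^2$, both bounds are $O(\Theta)$, as is $\int VWq^2$. Hence $4\int Vtq^2=\omega^2P+O(\Theta)$.

With (21), the right side of (29) becomes

$$\tfrac12\left[\mu(2\omega+1/\omega)-(2\omega^2+\Lambda+\tfrac54)P\right]+O(\Theta).$$

The bracket is itself $O(\Theta)$, by (24). Equation (27) therefore gives

$$|\partial_\mu\omega|\lesssim\frac{\omega^2+\Lambda}{\mu^2}\,(1+\sigma)^{-\gamma}. \tag{30}$$

## VII. HYDRODYNAMIC LIMIT

### A. Limiting frequencies

It remains to identify the limit of $\omega_{nl}$ as $\mu\to\infty$ at fixed $n$ and $l$. For $p=\varphi g(\xi)$ with $\xi=r/R$, define $\mathcal Q=\langle p,L_-p\rangle$ and $\mathcal D=\int wp^2$. By (11), (12), and (14), for polynomial $g$,

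$$\frac{\mathcal Q}{\mathcal D}\to\frac{\int_0^1(1-\xi^2)\,[(\partial_\xi g)^2+\Lambda g^2/\xi^2]\,\xi^2d\xi}{2\int_0^1g^2\xi^2d\xi}. \tag{31}$$

The min-max values of this quotient are $E_{nl}^2$. Its eigenfunctions are $\xi^l$ times Jacobi polynomials in $\xi^2$, which form a complete set [3,4].

For an upper bound, let $g$ range over the span of the first $n+1$ of these eigenfunctions, and take $q=wp$. The Schwarz inequality gives $\langle q,L_-^{-1}q\rangle\ge\mathcal D^2/\mathcal Q$. Equations (3), (12), and (14) give

$$\langle q,L_+q\rangle=\int[w(1-\beta)p^2+\tfrac12w^2G]=[1+o(1)]\,\mathcal D .$$

Thus $\limsup\omega_{nl}\le E_{nl}$.

For a lower bound, let $p$ lie in the span of the first $n+1$ exact amplitudes, and put $q=L_-p$. Then $\int q^2/w\le\langle q,L_+q\rangle\le\omega_{nl}^2\mathcal Q$. Since $\mathcal Q=\int pq$, it follows that $\mathcal Q\le\omega_{nl}^2\mathcal D$ on this space.

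Take a $\mathcal D$-orthonormal basis of the space. Along a subsequence, the functions $R^{3/2}p/\varphi$ converge on each ball $\xi\le1-\epsilon$, weakly in $H^1$ and strongly in $L^2$. No norm is lost at the surface. By (19), the region $0\le t\le\epsilon\mu$ contributes $O(\epsilon|\ln\epsilon|)$ to $\mathcal D$, and the outside contributes $O(\delta^{-2})\int\rho p^2\to0$. The limits therefore span an $(n+1)$-dimensional space on which the quotient (31) is at most $\liminf\omega_{nl}^2$. Hence $\omega_{nl}\to E_{nl}$.

### B. Completion of the proof

Let $F(\mu)=f(\omega_{nl}(\mu))$. Since $|df/d\omega|\lesssim1/(\omega^2+\Lambda)$, Eq. (30) gives

$$|\partial_\mu F|\lesssim\mu^{-2}(1+\mu F)^{-\gamma}$$

whenever $\mu\ge\mu_0$ and $\mu F>1$, for then $\omega<\mu$.

The function $\max(F,1/\mu)$ thus has derivative $O(\mu^{-2})$ for $\mu\ge\mu_0$. Integrating from infinity, where $F\to f(E_{nl})$, gives $|\sigma-S_{nl}|\lesssim1$. This also holds trivially for $\mu<\mu_0$.

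If $S_{nl}$ exceeds a large constant, then $\sigma\asymp S_{nl}$ and $\sigma>1$ at this and all larger $\mu$. A second integration gives $|\sigma-S_{nl}|\lesssim S_{nl}^{-\gamma}$. Together with (27), these estimates prove Eq. (2).

### C. Comparison with earlier estimates

Since $S_{nl}\asymp R^2(n+1)^{1/2}(n+l)^{-3/2}$, a mode is highly occupied precisely when $(n+l)^3\ll R^4(n+1)$. Throughout this range, the formula of [3] holds with vanishing absolute error, including its constant $-\frac12$. It cannot hold for $S_{nl}<\frac12$, where it is negative. Integrating (30) also gives $\omega_{nl}/E_{nl}=1+O(S_{nl}^{-1-\gamma})$ for large $S_{nl}$.

For the lowest radial modes studied in [2], Eq. (2) reads

$$N'_{0l}=\frac{R^2}{2\sqrt l\,(2l+5)}-\frac12+O\!\left[(1+R^2l^{-3/2})^{-\gamma}\right],$$

uniformly in $l$ and $R$. For $l\ll R^{4/3}$, the variational estimate of [2] is $R^2\{3/[2(2l+3)(2l+7)(2l+9)]\}^{1/2}$. Its ratio to the true leading term is $0.77$ for $l=1$ and tends to $\sqrt3$ for large $l$.

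The dipole mode provides an independent check. Its exact amplitudes $p\propto r\varphi$ and $q=wp$, together with the condensate virial theorem, give $N'_{01}=\mu/7-\frac12+\frac8{21}E_{\rm kin}$. Here $E_{\rm kin}=O(R^{-2}\ln R)$ is the condensate kinetic energy per atom [6], in agreement with Eq. (2).

All results refer to the Bogoliubov equations. The monopole modes $l=0$ are not treated, the constant $C$ has not been evaluated, and the exponent $\frac13$ is not claimed to be optimal.
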